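\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Reverse H\"older property for stationary measures]{Reverse H\"older property for absolutely continuous stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every absolutely continuous stationary measure of a bounded random walk by $C^{1+\alpha}$ circle diffeomorphisms with no common invariant measure has a density in $L^p$ for some $p>1$. We also obtain an open property: a density in $L^p$ belongs to $L^{p+\varepsilon}$. The same holds for random similarities $x\mapsto\rho Ox+b$ of $\R^d$ that contract on average, provided that
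\[
\E\Big(\frac{1+|b|}{\rho}\Big)^d<\infty .
\]
The moment of $\rho^{-1}$ is optimal: under any weaker one, the density may fail to be in $L\log L$, even if $\rho\le 1/2$ and $b$ is bounded. The gain of integrability was known, by work of Kittle and Kogler, for finitely many contracting similarities.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\mu$ be a probability measure on a set of transformations. A probability measure $\nu$ is \emph{stationary} if $\nu=\int g_*\nu\,d\mu(g)$. This article is about the following question: if $\nu$ is absolutely continuous, must its density be better than integrable? We answer it for random diffeomorphisms of the circle. For random similarities we find the exact moment of the contraction ratio at which the answer changes.

The closest earlier result is due to Kittle and Kogler \cite{KK2}. They proved that if $\mu$ is supported on finitely many contracting similarities of $\R^d$, then an absolutely continuous $\nu$ has a density in some $L^p$ with $p>1$. They stop the random walk at the scale of a given ball and verify the weak $A_\infty$ condition of \cite{Spa}. We borrow from them the use of a stopping time together with the modulus of absolute continuity. An analogous self-improvement for directed polymers was found by Junk \cite{Junk}.

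Many absolutely continuous stationary measures lie outside that theorem. Examples are the Furstenberg measures of \cite{BPS,Bou}, the random continued fractions of \cite{Ly,SSU}, the systems of \cite{KK1} that contract only on average, and perpetuities \cite{AIR}. For general random diffeomorphisms with no invariant measure, Gorodetski, Kleptsyn and Monakov \cite{GKM} proved a power bound for the mass of balls. Such a bound does not control the mass of arbitrary small sets, which is what an $L^p$ density requires.

The argument of \cite{KK2} writes $\nu$ as an average of undistorted, compactly supported copies of itself, all of a prescribed size. None of these three features survives here. Without uniform contraction the distortion is unbounded and the copies may have heavy tails, and a single step may jump over many scales. We therefore compare $\nu$ on a ball with the maximal function of its density, instead of with its mass on a fixed dilation of the ball. The distortion and the tails are then controlled by absorption arguments. The jumps turn out to be a real obstruction.

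We now fix the notation. The underlying space is $\R^d$ or $\T=\R/\Z$, balls are open, and $|E|$ is the Lebesgue measure of $E$. We write $d\nu=f\,dx$, and $M$ is the uncentered Hardy--Littlewood maximal operator. Put
\[
\omega(t)=\sup\{\nu(E):|E|\le t\},\qquad \Lambda(Q)=\inf_Q Mf .
\]
Then $\omega(t)\to0$ as $t\to0$, and
\begin{equation}\label{eq:Lambda}
\nu(Q')\le\Lambda(Q)\,|Q'|\qquad\text{for all balls } Q\subset Q'.
\end{equation}
Constants $C,c$ may depend on $\mu$, $\nu$ and the exponent $p$, but never on a ball. The dual exponent of $p$ is $p'$.

Let $g_1,g_2,\dots$ be independent with law $\mu$, and let $\varphi_n=g_1\circ\dots\circ g_n$, with $\varphi_0$ the identity. For bounded Borel $h$, the sequence $\int h\circ\varphi_n\,d\nu$ is a bounded martingale. Doob's inequality gives
\begin{equation}\label{eq:Doob}
\PP\big(\nu(\varphi_n^{-1}F)\ge\beta\text{ for some }n\big)\le\nu(F)/\beta .
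\end{equation}
If $\tau$ is a stopping time and the martingale tends to $0$ almost surely on $\{\tau=\infty\}$, optional stopping gives
\begin{equation}\label{eq:stop}
\int h\,d\nu=\E\Big[\int h\circ\varphi_\tau\,d\nu\,;\ \tau<\infty\Big].
\end{equation}

\subsection{Main results}

A Borel probability measure $\mu$ on the diffeomorphisms of $\T$ is \emph{bounded in $C^{1+\alpha}$}, where $0<\alpha\le1$, if there is $L\ge1$ with the following property. For $\mu$-almost every $g$, the functions $\log|g'|$ and $\log|(g^{-1})'|$ are bounded by $L$ in absolute value and are $\alpha$-H\"older with constant $L$. Every finitely supported measure on $\operatorname{Diff}^{1+\alpha}(\T)$ is of this kind.

\begin{theorem}[Reverse H\"older inequality and open property]\label{thm:circle}
Let $\mu$ be bounded in $C^{1+\alpha}$, and assume that no probability measure on $\T$ is invariant under $\mu$-almost every $g$. Let $\nu$ be an absolutely continuous stationary measure, with density $f$. Then there is $p_*\in(1,\infty]$ such that
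\begin{equation}\label{eq:open}
\{p\in[1,\infty):f\in L^p\}=[1,p_*).
\end{equation}
Moreover, for $1<p<p_*$ and all sufficiently small balls $Q$,
\begin{equation}\label{eq:RH}
\Big(\frac1{|Q|}\int_Qf^p\,dx\Big)^{1/p}\le C\inf_QMf .
\end{equation}
\end{theorem}

No contraction, minimality, separation or transversality is assumed. The hypothesis on invariant measures cannot be dropped, since every density is stationary for the identity map. As a consequence we obtain the same statement for iterated function systems, with parabolic maps and arbitrary overlaps allowed.

\begin{corollary}[Iterated function systems]\label{cor:interval}
Let $\mu$ be supported on finitely many $C^{1+\alpha}$ maps of $[0,1]$ into itself, with nonvanishing derivatives and no common invariant probability measure. Then the density of any absolutely continuous stationary measure satisfies \eqref{eq:open}.
\end{corollary}

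This covers all absolutely continuous self-conformal measures on the line. It also covers Lyons' random continued fractions, generated with equal probabilities by $x/(1+x)$ and $(x+t)/(1+x+t)$. These are absolutely continuous for almost every $t\in(0.215,0.268)$ by \cite{SSU}, and have no $L^2$ density for $t>\sqrt6/2-1\approx0.225$ by \cite{Ly}. For almost every $t\in(0.225,0.268)$ we conclude that $1<p_*\le2$.

Next we consider similarities $g(x)=\rho(g)O(g)x+b(g)$ of $\R^d$, where $\rho(g)>0$ and $O(g)$ is orthogonal. Put
\[
\Delta(g)=\frac{1+|b(g)|}{\rho(g)}.
\]

\begin{theorem}[Similarities contracting on average]\label{thm:sim}
Let $\mu$ be a Borel probability measure on the similarities of $\R^d$ such that
\[
\int\log\rho\,d\mu<0\qquad\text{and}\qquad\int\Delta^d\,d\mu<\infty .
\]
If the stationary measure is absolutely continuous, then its density satisfies \eqref{eq:open} for some $p_*>1$. Moreover, \eqref{eq:RH} holds for $1<p<p_*$ on all balls of radius at most $1$.
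\end{theorem}

The moment condition is automatic if $\mu$ has compact support. For $d=1$ the theorem applies to every absolutely continuous perpetuity $X\overset{\mathrm{law}}{=}AX+B$ with $\E\log|A|<0$ and $\E\big[(1+|B|)/|A|\big]<\infty$.

One might expect an arbitrarily small moment of $\rho^{-1}$ to suffice, at the price of a smaller $p_*$. This is false, and no moment weaker than $\int\rho^{-d}\,d\mu$ gives any gain.

\begin{theorem}[Sharpness of the moment condition]\label{thm:sharp}
Let $d\ge1$. Let $W:[1,\infty)\to[1,\infty)$ and $\Phi:[0,\infty)\to[0,\infty)$ be Borel functions with $W(t)\to\infty$ and $\Phi(t)/t\to\infty$ as $t\to\infty$. There is a probability measure $\mu$ on the maps $x\mapsto\rho x+b$, with $0<\rho\le1/2$ and $b\in[0,2]^d$, such that
\[
\int\frac{\rho^{-d}}{W(1/\rho)}\,d\mu<\infty ,
\]
the stationary measure is absolutely continuous, and $\int\Phi(f)\,dx=\infty$.
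\end{theorem}

For instance, one can have $\int\rho^{-s}\,d\mu<\infty$ for all $s<d$ and $f\notin L\log L$. We do not know whether the moment of $b$ in Theorem \ref{thm:sim} can be lowered, and we make no claim about non-conformal maps in dimension $d\ge2$.

Section \ref{sec:sim} treats similarities, where there is no distortion and the scheme is easiest to follow. Section \ref{sec:circle} contains the nonlinear case and its application to interval maps. The example is constructed in Section \ref{sec:sharp}.

\section{The proof for random similarities}\label{sec:sim}

The first lemma is a real-variable statement, valid on both $\R^d$ and $\T$. Part (i) is a variant of the weak $A_\infty$ criterion of \cite{Spa} and \cite[Lemma 2.1]{KK2}. Part (ii) is a form of Gehring's lemma \cite{Geh}, with the layer-cake and absorption steps arranged as in \cite[Section 2]{HPR}.

\begin{lemma}\label{lem:improve}
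Let $d\nu=f\,dx$ be a probability measure, and let $\mathcal Q$ be the family of balls of radius at most some fixed number.
\begin{enumerate}
\item[(i)] Suppose that for every $\eta>0$ there is $\delta\in(0,1)$ such that $\nu(E)\le\eta\Lambda(Q)|Q|$ whenever $E\subset Q\in\mathcal Q$ and $|E|\le\delta|Q|$. Then $f\in L^p$ for some $p>1$.
\item[(ii)] Suppose that $1<p<\infty$, that $f\in L^p$, and that \eqref{eq:RH} holds for all $Q\in\mathcal Q$. Then $f\in L^{p+\varepsilon}$ for some $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega=\{Mf>\lambda\}$ is open, and $|\Omega|\le C\lambda^{-1}\nu\{f>\lambda/2\}$. Let $\lambda\ge\lambda_0$, with $\lambda_0$ large. Apply the Vitali covering lemma to the balls $B(x,\frac12\operatorname{dist}(x,\Omega^c))$, $x\in\Omega$, and dilate the selected balls by $6$. This gives balls $Q_j\in\mathcal Q$ that cover $\Omega$, each of which meets $\Omega^c$. Hence they cover $\{f>\lambda\}$ up to a null set, and
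\begin{equation}\label{eq:Whitney}
\Lambda(Q_j)\le\lambda,\qquad\sum_j|Q_j|\le\frac{C_0}{\lambda}\,\nu\{f>\lambda/2\}.
\end{equation}

For (i), take $\eta=1/(2C_0)$ and $E=\{f>\lambda/\delta\}$. Then $|E\cap Q_j|\le\delta\nu(Q_j)/\lambda\le\delta|Q_j|$. The hypothesis and \eqref{eq:Whitney} give
\[
\nu\{f>\lambda/\delta\}\le\tfrac12\,\nu\{f>\lambda/2\},\qquad\lambda\ge\lambda_0 .
\]
By iteration, $\nu\{f>t\}\le Ct^{-\gamma}$ with $\gamma=\log2/\log(2/\delta)$. Thus $f\in L^p$ for $1\le p<1+\gamma$.

For (ii), \eqref{eq:RH} and \eqref{eq:Whitney} give $\int_{\{f>\lambda\}}f^p\le C\lambda^{p-1}\nu\{f>\lambda/2\}$ for $\lambda\ge\lambda_0$. Put $f_T=\min(f,T)$. For $0<\varepsilon\le1$,
\begin{align*}
\int f^pf_T^\varepsilon\,dx
&=\int_0^T\varepsilon\lambda^{\varepsilon-1}\int_{\{f>\lambda\}}f^p\,dx\,d\lambda\\
&\le\lambda_0^\varepsilon\|f\|_p^p+C\varepsilon\int f\int_0^{2f_T}\lambda^{p+\varepsilon-2}\,d\lambda\,dx\\
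&\le\lambda_0^\varepsilon\|f\|_p^p+\frac{2^pC\varepsilon}{p-1}\int f^pf_T^\varepsilon\,dx .
\end{align*}
The last integral is finite, so for small $\varepsilon$ it can be absorbed. Now let $T\to\infty$.
\end{proof}

The set in \eqref{eq:open} is an interval containing $1$. So, for both Theorems \ref{thm:circle} and \ref{thm:sim}, it is enough to check two things: the hypothesis of (i), and that $f\in L^p$ implies \eqref{eq:RH}.

For the rest of this section, $\mu$ is as in Theorem \ref{thm:sim}. Put $r_n=\rho(\varphi_n)$ and $c_n=\varphi_n(0)$, so that
\begin{equation}\label{eq:step}
r_{n+1}=r_n\,\rho(g_{n+1}),\qquad|c_{n+1}-c_n|=r_n\,|b(g_{n+1})| .
\end{equation}
The hypotheses make $\log\rho$ and $\log(1+|b|)$ integrable. Hence, almost surely, $r_n\to0$ exponentially and $c_n$ converges to a point $X$. Then $\varphi_n(y)\to X$ for every $y$, and the law $\nu$ of $X$ is the unique stationary measure. In particular, \eqref{eq:stop} applies whenever $h$ vanishes off a closed set $F$ and $\tau<\infty$ almost surely on $\{X\in F\}$.

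The random walk $\log r_n$ has nonzero mean and is therefore transient. Thus
\[
U:=\sum_{n\ge0}\PP(1/2<r_n<2)<\infty .
\]
By the strong Markov property, given the past up to the first visit of $r_n$ to an interval $[r,2r)$, the expected number of visits is at most $U$.

\begin{lemma}\label{lem:entrance}
Let $Q=B(z,\ell)$ with $\ell\le1$, and let
\[
\tau=\min\{n:r_n<\ell,\ |c_n-z|<3\ell\}.
\]
Then $\PP(\tau<\infty)\le C\Lambda(Q)\ell^d$, and for every $s>0$,
\begin{equation}\label{eq:deep}
\PP\big(\tau<\infty,\ s\le r_\tau<2s,\ |c_\tau-z|<2\ell\big)\le C\Lambda(Q)s^d .
\end{equation}
\end{lemma}

\begin{proof}
Fix $R_1\ge1$ with $\nu(B(0,R_1))\ge1/2$, and let $t\ge\ell$. If $r_n<2t$ and $|c_n-z|<t$, then $\varphi_n$ maps $B(0,R_1)$ into $B(z,3R_1t)$. By \eqref{eq:Doob} and \eqref{eq:Lambda}, the probability that this happens for some $n$ is at most $C\Lambda(Q)t^d$. Taking $t=3\ell$ proves the first claim. Multiplying by $U$, we also get
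\begin{equation}\label{eq:occupation}
\sum_{n\ge0}\PP\big(r\le r_n<2r,\ |c_n-z|<t\big)\le C\Lambda(Q)t^d,\qquad t\ge\max(r,\ell).
\end{equation}

Since $r_0=1\ge\ell$, we have $\tau\ge1$. Suppose that the event in \eqref{eq:deep} occurs with $\tau=n+1$ and $g_{n+1}=g$. Put $r=s/\rho(g)$, so that $r\le r_n<2r$. As $n<\tau$, either $r_n\ge\ell$ or $|c_n-z|\ge3\ell$. In the second case $r_n|b(g)|>\ell$, by \eqref{eq:step}. In both cases
\[
\ell\le r_n(1+|b(g)|)<2s\Delta(g),\qquad|c_n-z|<2\ell+r_n|b(g)|<6s\Delta(g).
\]
Thus only those $g$ with $\ell<2s\Delta(g)$ contribute, and for them \eqref{eq:occupation} applies with $t=6s\Delta(g)$. Since $g_{n+1}$ is independent of $\varphi_n$, summing over $n$ bounds the probability in \eqref{eq:deep} by
\[
C\Lambda(Q)\int(6s\Delta(g))^d\,d\mu(g).\qedhere
\]
\end{proof}

The walk may also be stopped at a very small scale and at a distance from $Q$. It then contributes to $Q$ only through the tail of $f$, which we estimate next.

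\begin{lemma}\label{lem:tail}
If $1<p<\infty$ and $f\in L^p$, then
\[
\|f\|_{L^p(\{|y|\ge R\})}\le CR^{-d/p'}\qquad\text{for all }R>0 .
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $V\ge0$ be the least constant such that
\[
\int h\,d\nu\le VR^{-d/p'}\|h\|_{p'}+\eta\|h\|_\infty
\]
for all $R>0$ and all bounded nonnegative $h\in L^{p'}$ that vanish on $B(0,R)$. This constant is finite: for large $R$ the second term suffices, and for bounded $R$ we can use H\"older's inequality. By duality, it is enough to bound $V$ independently of $\eta$.

Let $\sigma=\min\{n:|c_n|\ge R\}\ge1$. Since $\sup_n|c_n|<\infty$ almost surely, there is $R_0$ such that $\PP(\sigma<\infty)\le2^{-d-1}$ for $R\ge R_0$. For such $R$, let $h$ vanish on $B(0,4R)$ and satisfy $\|h\|_{p'}=1$. We use \eqref{eq:stop} with the stopping time $\sigma$, noting that $\|h\circ\varphi_\sigma\|_{p'}=r_\sigma^{-d/p'}$.

If $|c_\sigma|<2R$, then $h\circ\varphi_\sigma$ vanishes on $B(0,2R/r_\sigma)$, and so
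\[
\int h\circ\varphi_\sigma\,d\nu\le V(2R)^{-d/p'}+\eta\|h\|_\infty .
\]
If $|c_\sigma|\ge2R$, we bound the same integral by $\|f\|_p\,r_\sigma^{-d/p'}$. In this case \eqref{eq:step} gives $r_\sigma\Delta(g_\sigma)>R$. Conditioning on the last step as in the previous proof, we find
\[
\PP\big(\sigma<\infty,\ |c_\sigma|\ge2R,\ s\le r_\sigma<2s\big)\le U\mu\{\Delta>R/(2s)\}\le C(s/R)^d .
\]
Summing over $s=2^{-k}R$, $k\ge1$, and treating $r_\sigma\ge R$ trivially, we get
\[
\E\big[r_\sigma^{-d/p'};\ \sigma<\infty,\ |c_\sigma|\ge2R\big]\le CR^{-d/p'}.
\]
Altogether,
\[
\int h\,d\nu\le(C+V/2)(4R)^{-d/p'}+\eta\|h\|_\infty .
\]
Radii below $4R_0$ are covered by H\"older's inequality. Hence $V\le C+V/2$ with $C$ independent of $\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $Q$ and $\tau$ be as in Lemma \ref{lem:entrance}. Since $\tau<\infty$ on $\{X\in\overline Q\}$, formula \eqref{eq:stop} holds for all bounded $h$ that vanish off $Q$. Observe that
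\begin{equation}\label{eq:side}
|c_\tau-z|\ge2\ell\quad\Longrightarrow\quad\varphi_\tau^{-1}Q\subset\{|y|>\ell/r_\tau\}.
\end{equation}

Let $E\subset Q$ and $0<\kappa<1$. We split $\{\tau<\infty\}$ into three parts. If $r_\tau\ge\kappa\ell$, then $|\varphi_\tau^{-1}E|\le|E|/(\kappa\ell)^d$. If $r_\tau<\kappa\ell$ and $|c_\tau-z|\ge2\ell$, we use \eqref{eq:side}. The remaining part has probability at most $C\Lambda(Q)(\kappa\ell)^d$, by \eqref{eq:deep}. Therefore
\[
\nu(E)\le C\Lambda(Q)|Q|\Big(\omega\Big(\frac{|E|}{(\kappa\ell)^d}\Big)+\nu\{|y|>1/\kappa\}+\kappa^d\Big).
\]
Choosing first $\kappa$ and then $|E|/|Q|$ small, we obtain the hypothesis of Lemma \ref{lem:improve}(i).

Now suppose that $f\in L^p$. Let $h\ge0$ be bounded, vanish off $Q$ and satisfy $\|h\|_{p'}=1$. Then
\[
\int h\circ\varphi_\tau\,d\nu\le r_\tau^{-d/p'}\|f\|_{L^p(\varphi_\tau^{-1}Q)} .
\]
If $|c_\tau-z|\ge2\ell$, this is at most $C\ell^{-d/p'}$, by \eqref{eq:side} and Lemma \ref{lem:tail}. Otherwise it is at most $\|f\|_p\,r_\tau^{-d/p'}$. Lemma \ref{lem:entrance} now gives
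\[
\int_Qhf\,dx\le C\Lambda(Q)\sum_{k\ge0}(2^{-k}\ell)^{d-d/p'}\le C\Lambda(Q)|Q|^{1/p}.
\]
By duality this is \eqref{eq:RH}, and Lemma \ref{lem:improve} finishes the proof.
\end{proof}

\section{Proofs for the nonlinear case of circle diffeomorphisms}\label{sec:circle}

Let $\mu$ and $\nu$ be as in Theorem \ref{thm:circle}. We pull a small arc back along the walk until it reaches a fixed size. Put
\[
a=e^L,\qquad\psi_n=\varphi_n^{-1}=g_n^{-1}\circ\dots\circ g_1^{-1},
\]
and write $J_n=\psi_nJ$ for an arc $J$. Each step changes the length of an arc by a factor of at most $a$. The chain rule gives
\begin{equation}\label{eq:distortion}
\Big|\log\frac{|\psi_n'(x)|}{|\psi_n'(y)|}\Big|\le L\sum_{j<n}|J_j|^\alpha,\qquad x,y\in J .
\end{equation}

The absence of invariant measures is used only through the main theorem of \cite{Mal}, which we apply to the walk $\psi_n$.

\begin{theorem}[Malicet]\label{thm:Malicet}
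Let $h_1,h_2,\dots$ be independent and identically distributed homeomorphisms of $\T$. Suppose that no probability measure is invariant under all maps in the support of their law. Then there is $q_0\in(0,1)$ such that for every $x\in\T$, almost surely, some neighborhood $J$ of $x$ satisfies $\operatorname{diam}(h_n\circ\dots\circ h_1(J))\le q_0^n$ for all $n$.
\end{theorem}

We deduce, by standard arguments, that small arcs rarely spend a long time at one scale.

\begin{lemma}\label{lem:visits}
There are $\delta_0,c_1>0$ with the following properties. Let $J$ be an arc and $T=\min\{n:|J_n|\ge\delta_0\}$.
\begin{enumerate}
\item[(i)] Almost surely on $\{T=\infty\}$, we have $|J_n|\to0$.
\item[(ii)] Suppose that $s\le\delta_0$ and $s/a\le|J|<s$. Then the number $V$ of times $n<T$ with $s/a\le|J_n|<s$ satisfies $\PP(V>m)\le2e^{-c_1m}$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
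Theorem \ref{thm:Malicet} and \eqref{eq:distortion} show that, for each $x$, almost surely,
\[
\limsup_n\frac1n\log|\psi_n'(x)|\le\log q_0 .
\]
Put $u_n(x)=\E\log|\psi_n'(x)|$. This function is continuous, and Fatou's lemma gives $\limsup_nu_n(x)/n\le\log q_0$ for every $x$. Also $u_n=\sum_{j<n}P^ju_1$, where $Pu(x)=\E\,u(\psi_1(x))$.

We claim that $\max u_k<0$ for some $k\ge1$. Otherwise, choose $x_n$ with $u_n(x_n)\ge0$, and let $\lambda$ be a weak limit point of $\frac1n\sum_{j<n}(P^*)^j\delta_{x_n}$. Then $P^*\lambda=\lambda$, so $\int u_n/n\,d\lambda=\int u_1\,d\lambda\ge0$ for all $n$. This contradicts Fatou's lemma.

Write $\max u_k=-3c$. Since $|\log|\psi_k'||\le kL$, for small $\gamma>0$ we have
\[
\E|\psi_k'(x)|^\gamma\le1-3c\gamma+(\gamma kL)^2\le e^{-2c\gamma}.
\]
If $\delta_0$ is small and $|J|<\delta_0$, then \eqref{eq:distortion} gives $|J_k|\le e^c|\psi_k'(x)||J|$ for $x\in J$. Hence $\E|J_k|^\gamma\le e^{-c\gamma}|J|^\gamma$. Iterating over blocks of $k$ steps, we find $q<1$ such that
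\[
\E\big[|J_n|^\gamma;\ n<T\big]\le Cq^n|J|^\gamma .
\]
Summing over $n$ proves (i). In the situation of (ii), it also gives $\E V\le Ca^\gamma/(1-q)$. So there is an integer $m_0$, independent of $J$ and $s$, with $\PP(V>m_0)\le1/2$. Restarting the walk at visit number $jm_0+1$, we get $\PP(V>jm_0)\le2^{-j}$ by induction on $j$. This proves (ii).
\end{proof}

The next lemma is the main step. The event that a small arc $I$ grows to a fixed size is rare, and we need to control the distortion on that event. Good distortion gives an upper bound for its probability. Conversely, such bounds at all smaller sizes make bad distortion unlikely. We close this loop by absorption.

\begin{lemma}\label{lem:key}
There is $\delta>0$ with the following property. For every open arc $I$ with $|I|\le\delta$ and $\nu(I)>0$, there are a stopping time $\tau$, an event $\cG\subset\{\tau<\infty\}$ and a random variable $Z\ge1$ on $\cG$ such that:
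\begin{enumerate}
\item[(i)] $\int h\,d\nu=\E\big[\int h\circ\varphi_\tau\,d\nu;\,\cG\big]$ for all bounded Borel $h$ that vanish off $I$;
\item[(ii)] $\sup_I|\psi_\tau'|\le Z/|I|$ on $\cG$;
\item[(iii)] $\E[Z;\cG]\le C\Lambda(I)|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\delta\le\delta_0$ will be fixed below. Let $K=\operatorname{supp}\nu$. By stationarity, $gK\subset K$ for $\mu$-almost every $g$. So, if $I_n$ meets $K$, then all the earlier arcs $I_j$ do too. For $k\in\Z$ put
\[
s_k=a^k|I|,\qquad\tau_k=\min\{n:|I_n|\ge s_k\},
\]
\[
\cG_k=\{\tau_k<\infty,\ I_{\tau_k}\cap K\ne\emptyset\},\qquad D_k=\sum_{n<\tau_k}|I_n|^\alpha .
\]
The events $\cG_k$ decrease with $k$ and have probability one for $k\le0$. For $k\ge0$ we have $s_k\le|I_{\tau_k}|<as_k$ on $\cG_k$. Let $k_*\ge0$ be the largest $k$ with $s_k\le\delta$, and define
\[
H=\max_{k\le k_*}a^k\,\PP(\cG_k).
\]
This maximum is finite and is attained at some $k\ge0$. In Steps 1 and 2 we fix $0\le k\le k_*$.

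\smallskip
\emph{Step 1: large distortion.} For $j<k$, let $V_j$ be the number of times $n<\tau_k$ with $s_j\le|I_n|<s_{j+1}$. The first such time is at least $\tau_j$, so $\cG_j$ is decided by then. The strong Markov property and Lemma \ref{lem:visits}(ii) give
\[
\PP(\cG_k,\ V_j>m)\le2e^{-c_1m}\,\PP(\cG_j)\le2e^{-c_1m}Ha^{-j}.
\]
We have $D_k\le s_k^\alpha\sum_{i\ge1}V_{k-i}\,a^{-(i-1)\alpha}$. Put $c_2=\big(\sum_{i\ge1}i\,a^{-(i-1)\alpha}\big)^{-1}$. If $D_k>ts_k^\alpha$, then $V_{k-i}>c_2ti$ for some $i\ge1$. Consequently
\begin{equation}\label{eq:bad}
\PP(\cG_k,\ D_k>ts_k^\alpha)\le2Ha^{-k}\sum_{i\ge1}\big(ae^{-c_1c_2t}\big)^i\le Ha^{-k}e^{-c_3t}
\end{equation}
for $t\ge t_0$. Here $t_0$ and $c_3>0$ depend only on $\mu$, and we may assume that $e^{-c_3t_0}\le1/2$.

We can now choose $\delta_1\in(0,1/10)$ and then $\delta\le\delta_0$ so that
\begin{equation}\label{eq:choice}
L(e\delta_1)^\alpha(t_0+a^\alpha)\le1,\qquad2a\delta\le\delta_1,\qquad L\delta^\alpha\le c_3/2 .
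\end{equation}
By compactness, there is $\beta>0$ such that every arc of length $\delta_1$ centered on $K$ has $\nu$-measure at least $\beta$.

\smallskip
\emph{Step 2: small distortion.} We use the classical distortion argument of Schwartz \cite{Sch}. Suppose that $\cG_k$ occurs with $D_k\le t_0s_k^\alpha$, and put $n=\tau_k$. Let $A_n$ be an arc of length $\delta_1$ centered at a point of $I_n\cap K$. It contains $I_n$, because $|I_n|<a\delta\le\delta_1/2$. For $j<n$ put $A_j=g_{j+1}\circ\dots\circ g_n(A_n)$, which contains $I_j$. We claim that
\begin{equation}\label{eq:Schwartz}
|A_j|\le e\delta_1|I_j|/s_k,\qquad0\le j\le n .
\end{equation}
This is clear for $j=n$. Suppose that it holds for the indices $j+1,\dots,n$. Then the oscillation of $\log|(g_{j+1}\circ\dots\circ g_n)'|$ on $A_n$ is at most
\[
L\sum_{i=j+1}^n|A_i|^\alpha\le L(e\delta_1/s_k)^\alpha\big(D_k+|I_n|^\alpha\big)\le1,
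\]
by \eqref{eq:choice}. Hence $|A_j|/|I_j|\le e|A_n|/|I_n|\le e\delta_1/s_k$, which proves \eqref{eq:Schwartz}.

In particular, $\varphi_n(A_n)=A_0$ contains $I$ and has length at most $e\delta_1a^{-k}$. It therefore lies in the deterministic arc $I'\supset I$ that is concentric with $I$ and has length $2e\delta_1a^{-k}$. So $\nu(\varphi_n^{-1}I')\ge\beta$, and \eqref{eq:Doob} and \eqref{eq:Lambda} give
\begin{equation}\label{eq:good}
\PP(\cG_k,\ D_k\le t_0s_k^\alpha)\le\nu(I')/\beta\le C\Lambda(I)a^{-k}.
\end{equation}

\smallskip
\emph{Step 3: absorption.} Add \eqref{eq:good} to \eqref{eq:bad} with $t=t_0$, multiply by $a^k$ and maximize over $k$. We obtain $H\le C\Lambda(I)+H/2$, and so $H\le2C\Lambda(I)$.

Take $\tau=\tau_{k_*}$, $\cG=\cG_{k_*}$ and $Z=\exp(LD_{k_*})$. Since $a^{-k_*}\le a|I|/\delta$, the bound on $H$ and \eqref{eq:bad} give
\[
\PP(\cG)\le C\Lambda(I)|I|,\qquad\PP(\cG,\ D_{k_*}>t\delta^\alpha)\le C\Lambda(I)|I|e^{-c_3t}\quad(t\ge t_0).
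\]
Together with $L\delta^\alpha\le c_3/2$, this proves (iii). Part (ii) follows from \eqref{eq:distortion} and $|I_\tau|\le1$.

Finally, on $\{\tau=\infty\}$ we have $|I_n|\to0$ by Lemma \ref{lem:visits}(i), and so $\nu(I_n)\to0$. On $\{\tau<\infty\}\setminus\cG$ we have $\nu(I_\tau)=0$. Thus (i) follows from \eqref{eq:stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Let $I$ be as in Lemma \ref{lem:key}. For arcs with $\nu(I)=0$ there is nothing to check. If $E\subset I$, then $|\psi_\tau E|\le Z|E|/|I|$ on $\cG$. Separating the cases $Z\le R$ and $Z>R$, we get
\[
\nu(E)\le\E\big[\omega(Z|E|/|I|);\,\cG\big]\le C\Lambda(I)|I|\Big(\omega\Big(R\frac{|E|}{|I|}\Big)+\frac1R\Big)
\]
for every $R\ge1$. Choosing first $R$ large and then $|E|/|I|$ small gives the hypothesis of Lemma \ref{lem:improve}(i).

Now suppose that $f\in L^p$. Let $h\ge0$ be bounded, vanish off $I$ and satisfy $\|h\|_{p'}=1$. On $\cG$ we have
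\[
\|h\circ\varphi_\tau\|_{p'}^{p'}=\int_Ih^{p'}|\psi_\tau'|\,dx\le Z/|I| .
\]
Since $Z^{1/p'}\le Z$, it follows that
\[
\int_Ihf\,dx\le\|f\|_p\,|I|^{-1/p'}\,\E[Z;\cG]\le C\Lambda(I)|I|^{1/p}.
\]
By duality this is \eqref{eq:RH}, and Lemma \ref{lem:improve} gives \eqref{eq:open}.
\end{proof}

\subsection{Iterated function systems on an interval}

\begin{proof}[Proof of Corollary \ref{cor:interval}]
Identify $[0,1]$ with a proper closed arc $A\subset\T$, and extend each map to a $C^{1+\alpha}$ diffeomorphism of $\T$. Let $\theta$ be a smooth diffeomorphism of $\T$ whose set of fixed points is exactly $A$. Choose one extended map $g$, and divide its probability equally between $g$ and $\theta\circ g$. These two maps agree on $A$, so $\nu$ is still stationary.

A probability measure invariant under all the new maps would be invariant under $\theta$. It would therefore be carried by $A$, contrary to the hypothesis. So Theorem \ref{thm:circle} applies.
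\end{proof}

\section{Sharpness of the moment condition}\label{sec:sharp}

The idea of the example is the following. A rare and very strong contraction leaves a long gap in the binary expansion of $X$. The same step supplies random digits after a long delay, and these fill in the gaps that occur later. So only finitely many gaps remain, and $X$ has a density. The early gaps, however, place a sizable mass on a very small set.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $t_j\ge1$ such that $\Phi(t)\ge4^jt$ for $t\ge t_j$. Put $N_0=0$ and $k_0=1$. Given $N_{j-1}$, choose an integer $h_j$ with
\begin{equation}\label{eq:hj}
2^{-h_j}\big(3(j+2)2^{N_{j-1}}\big)^d\le2^{-j-6}/t_j .
\end{equation}
Then choose an integer $k_j>N_{j-1}$ so large that
\[
W(2^{k_j})\ge2^{h_j}\qquad\text{and}\qquad N_j:=2^{dk_j-h_j}\ge\max(16,2k_j).
\]
The integers $N_j$ are strictly increasing. Put $m_j=2^{-j}/N_j$ for $j\ge1$, and $m_0=1-\sum_{j\ge1}m_j$.

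We define a random map with law $\mu$. First choose a \emph{level} $J$, with $\PP(J=j)=m_j$. Then set
\[
g(x)=2^{-k_J}x+\sum_{i\ge J}\sum_{l=1}^{k_J}2^{-N_i-l}\,\xi_{i,l},
\]
where the $\xi_{i,l}$ are independent and uniform on $\{0,1\}^d$. The translation lies in $[0,2]^d$. The moment condition holds because
\[
\sum_{j\ge1}\frac{m_j2^{dk_j}}{W(2^{k_j})}=\sum_{j\ge1}\frac{2^{-j}2^{h_j}}{W(2^{k_j})}\le1 .
\]
Note also that $\E k_J\le2$.

Let $J_1,J_2,\dots$ be the levels of $g_1,g_2,\dots$, and put $S_0=0$ and $S_n=k_{J_1}+\dots+k_{J_n}$. For a positive integer $t$, write $v(t)=J_n$ if $S_{n-1}<t\le S_n$. The stationary measure $\nu$ is the law of
\begin{equation}\label{eq:X}
X=\sum_{t\ge1}\sum_{i\ge v(t)}2^{-N_i-t}\,\xi_{i,t}\in[0,2]^d,
\end{equation}
where the $\xi_{i,t}$ are again independent, uniform on $\{0,1\}^d$, and independent of the levels. We call $N_i+t$ the \emph{position} of the term indexed by $(i,t)$.

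\smallskip
\emph{Step 1: absolute continuity.} For $j\ge1$,
\[
\PP(J_n\ge j\text{ for some }n\le N_j)\le N_j\sum_{l\ge j}m_l\le2^{1-j}.
\]
By the Borel--Cantelli lemma, almost surely there is $j_0$, determined by the levels, such that $v(t)\le j$ whenever $j\ge j_0$ and $t\le N_{j+1}$. For such $j$ and each $u\in(N_j,N_{j+1}]$, the term indexed by $(j,u-N_j)$ is then present in \eqref{eq:X}.

This selects exactly one term at each position $u>N_{j_0}$. Given the levels, the sum of these terms is uniform on $[0,2^{-N_{j_0}}]^d$ and is independent of the other terms. So the conditional law of $X$ is almost surely absolutely continuous, and hence so is $\nu$.

\smallskip
\emph{Step 2: an early gap is not too rare.} For $j\ge1$, let $\mathcal B_j$ be the event that $J_n=j$ and $S_n\le N_j$ for some $n$. For $1\le n\le N_j/16$, consider the event
\[
\{J_n=j,\quad J_l\ne j\text{ for all }l<n,\quad S_{n-1}\le N_j/2\}.
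\]
These events are disjoint and contained in $\mathcal B_j$. By independence and Markov's inequality, each has probability at least $m_j(1-nm_j-4n/N_j)\ge m_j/2$. Thus $\PP(\mathcal B_j)\ge2^{-j-5}$.

\smallskip
\emph{Step 3: an early gap confines $X$ to a small set.} Suppose that $J_n=j$ and $S:=S_n\le N_j$. Put $S'=S-k_j+N_{j-1}$, so that $0\le S'<S$. No term of \eqref{eq:X} has its position in $(S',S]$. Indeed, terms with $i\ge j$ have position greater than $N_j$. If $i<j$ and $N_i+t\in(S',S]$, then $t\in(S_{n-1},S_n]$, so $v(t)=j>i$ and the term is absent.

The terms at positions at most $S'$ add up to a point of $2^{-S'}\Z^d\cap[0,2]^d$, and there are at most $(3\cdot2^{S'})^d$ such points. In each coordinate, the remaining terms add up to at most
\[
j2^{-S}+\sum_{i\ge j}2^{-N_i}\le(j+2)2^{-S}.
\]
There are at most $N_j$ possible values of $S$. Hence, on $\mathcal B_j$, the point $X$ lies in a deterministic set $F_j$ with
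\[
|F_j|\le N_j\big(3(j+2)2^{N_{j-1}-k_j}\big)^d\le2^{-j-6}/t_j ,
\]
where we used \eqref{eq:hj} and $N_j2^{-dk_j}=2^{-h_j}$.

By Step 2, $\nu\{f>t_j\}\ge\nu(F_j)-t_j|F_j|\ge2^{-j-6}$. Therefore
\[
\int\Phi(f)\,dx\ge4^j\,\nu\{f>t_j\}\ge2^{j-6}
\]
for every $j\ge1$, and the integral is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} G. Alsmeyer, A. Iksanov and U. R\"osler, \emph{On distributional properties of perpetuities}, J. Theoret. Probab. \textbf{22} (2009), 666--682.

\bibitem{BPS} B. B\'ar\'any, M. Pollicott and K. Simon, \emph{Stationary measures for projective transformations: the Blackwell and Furstenberg measures}, J. Stat. Phys. \textbf{148} (2012), 393--421.

\bibitem{Bou} J. Bourgain, \emph{Finitely supported measures on $SL_2(\R)$ which are absolutely continuous at infinity}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{2050}, Springer, 2012, 133--141.

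\bibitem{Geh} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{GKM} A. Gorodetski, V. Kleptsyn and G. Monakov, \emph{H\"older regularity of stationary measures}, arXiv:2209.12342.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899.

\bibitem{Junk} S. Junk, \emph{New characterization of the weak disorder phase of directed polymers in bounded random environments}, Comm. Math. Phys. \textbf{389} (2022), 1087--1097.

\bibitem{KK1} S. Kittle and C. Kogler, \emph{On absolute continuity of inhomogeneous and contracting on average self-similar measures}, arXiv:2409.18936.

\bibitem{KK2} S. Kittle and C. Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

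\bibitem{Ly} R. Lyons, \emph{Singularity of some random continued fractions}, J. Theoret. Probab. \textbf{13} (2000), 535--545.

\bibitem{Mal} D. Malicet, \emph{Random walks on $\mathrm{Homeo}(S^1)$}, Comm. Math. Phys. \textbf{356} (2017), 1083--1116.

\bibitem{Sch} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. \textbf{85} (1963), 453--458.

\bibitem{SSU} K. Simon, B. Solomyak and M. Urba\'nski, \emph{Invariant measures for parabolic IFS with overlaps and random continued fractions}, Trans. Amer. Math. Soc. \textbf{353} (2001), 5145--5164.

\bibitem{Spa} E. Spadaro, \emph{Nondoubling $A_\infty$ weights}, Adv. Calc. Var. \textbf{5} (2012), 345--354.

\end{thebibliography}

\end{document}
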